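\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{question}[introtheorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

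\title{On the inverse of an operator Lipschitz function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For self-adjoint operators $T$ and $S$ and an operator Lipschitz function $f$, we ask when the difference $f(T+S)-f(T)$ controls the perturbation $S$. We show that the scalar condition suffices: if $f$ is bi-Lipschitz, then $f^{-1}$ is operator Lipschitz, and the two seminorms are comparable.

More generally, we prove that every smooth function of the divided differences of operator Lipschitz functions is a Schur multiplier, although the algebra of all Schur multipliers is not even inverse-closed.

It follows that Fuglede's theorem holds with a norm estimate on the graph of a Lipschitz function if and only if the function is operator Lipschitz.
\end{abstract}

\maketitle

\section{Introduction and main results}

Much of perturbation theory consists in comparing a self-adjoint perturbation $S$ of a self-adjoint operator $T$ with the difference
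\[
 f(T+S)-f(T)
\]
that it produces. The subject goes back to Kre\u{\i}n's trace formula \cite{Kr}; see \cite{BS,AP} for surveys. If $f$ has a jump, the difference may fail to be compact even when $S$ has rank one. Uebersohn \cite{Ue} showed that for semibounded $T$, rank one $S$ and $f=\one_{(-\infty,\lambda)}$, it is unitarily equivalent to a Hankel operator plus a zero block, for all $\lambda$ outside a countable set. Here we consider the functions for which the difference is never much larger than $S$.

Let $F\subset\R$ be closed. A continuous function $f:F\to\R$ is \emph{operator Lipschitz} if
\begin{equation}\label{eq:OL}
 \|f(T+S)-f(T)\|\le c\,\|S\|
\end{equation}
for all bounded self-adjoint operators $T$ and $T+S$ with spectra in $F$. The least such $c$ is denoted by $\|f\|_{\OL}$. For $F=\R$, these are exactly the functions that preserve trace class perturbations, and exactly the functions for which the trace formula holds \cite{AP,Pe16}.

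Lipschitz continuity does not imply \eqref{eq:OL}, as Farforovskaya \cite{Fa} discovered, and $|x|$ is a counterexample \cite{Ka}. Using Hankel operators, Peller \cite{Pe85} placed the class locally between the Besov spaces $B^1_{\infty,1}$ and $B^1_{1,1}$. Arazy, Barton, and Friedman \cite{ABF} enlarged the sufficient condition. Operator Lipschitz functions on $\R$ are differentiable \cite{JW}, but their derivatives may be discontinuous, see \cite{AP}.

All of these results concern upper bounds for the difference. A lower bound requires that $f$ does not collapse distances between numbers, and one may ask whether anything else is needed.

\begin{question}\label{Q}
Let $f$ be operator Lipschitz and suppose that $|f(x)-f(y)|\ge|x-y|/L$ for all $x,y\in F$. Is $\|S\|$ bounded by a multiple of $\|f(T+S)-f(T)\|$? In other words, is $f^{-1}$ operator Lipschitz?
\end{question}

For the Schatten norms with $1<p<\infty$, the corresponding bound follows by applying the theorem of Potapov and Sukochev \cite{PS} to $f^{-1}$. For the operator norm and the trace norm, the previous answers known to us cover two situations. Either $f^{-1}$ satisfies one of the sufficient conditions above, or $f$ is so close to a linear function in the seminorm $\|\cdot\|_{\OL}$ that a Neumann series converges.

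Our first theorem answers Question \ref{Q} in full, also for vector-valued functions.

\begin{introtheorem}\label{T:inverse}
Let $f_1,\dots,f_d$ be real operator Lipschitz functions on a closed set $F\subset\R$. Suppose that $f=(f_1,\dots,f_d)$ satisfies
\[
 L^{-1}|x-y|\le|f(x)-f(y)|\le|x-y|,\qquad x,y\in F.
\]
Then for all bounded self-adjoint operators $T$ and $T+S$ with spectra in $F$,
\[
 \|S\|\le C(d,L)\Big(\sum_{k=1}^d\|f_k\|_{\OL}\Big)\sum_{j=1}^d\|f_j(T+S)-f_j(T)\|.
\]
In particular, if $d=1$, then $f^{-1}$ is operator Lipschitz on $f(F)$, and
\[
 \|f^{-1}\|_{\OL}\le C(L)\|f\|_{\OL}.
\]
\end{introtheorem}

The linear dependence on $\|f\|_{\OL}$ is optimal, see Example \ref{Ex:sharp}.

For a function $G$ on $F\times F$, let $\|G\|_{\fM}$ be the supremum, over the finite sets $E\subset F$, of the norm of entrywise multiplication by $G$ on the $E\times E$ matrices with the operator norm. If it is finite, $G$ is a \emph{Schur multiplier}. A function $f$ is operator Lipschitz if and only if its divided difference
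\[
 \fD f(x,y):=\frac{f(x)-f(y)}{x-y}\quad(x\ne y),\qquad \fD f(x,x):=0,
\]
is a Schur multiplier. Thus Question \ref{Q} asks whether the reciprocal of this multiplier is again a multiplier. For general Schur multipliers that are bounded away from zero the answer is negative, because of the Wiener--Pitt phenomenon (Example \ref{Ex:WP}). The main result of the paper says that divided differences admit a smooth functional calculus.

\begin{introtheorem}\label{T:calculus}
Let $f_1,\dots,f_d$ be real operator Lipschitz functions on a closed set $F\subset\R$, with Lipschitz constants at most $1$. Let $\Phi:\R^d\to\C$ have bounded continuous derivatives up to order $4d+2$, and let $\Phi(0)=0$. Then
\[
 \|\Phi(\fD f_1,\dots,\fD f_d)\|_{\fM}\le C(d)\,\|\Phi\|_{C^{4d+2}}\sum_{j=1}^d\|f_j\|_{\OL}.
\]
\end{introtheorem}

We do not know the least order of smoothness that suffices here.

Because the bound is linear, it can also be used backwards. By Fuglede's theorem, an operator that commutes with a normal operator $N$ commutes with $N^*$. A closed set $\Gamma\subset\C$ is a \emph{Fuglede set} if there is a constant $c$ such that
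\[
 \|N^*X-XN^*\|\le c\,\|NX-XN\|
\]
for all bounded $X$ and all bounded normal $N$ with spectrum in $\Gamma$. By a result of Johnson and Williams \cite{JW}, such a set has no interior points. Kissin and Shulman \cite{KS} proved that compact $C^2$ curves are Fuglede sets. We determine which Lipschitz graphs have this property.

\begin{introtheorem}\label{T:Fuglede}
Let $h$ be a real Lipschitz function on a closed set $F\subset\R$. Then $\{x+\mathrm{i}h(x):x\in F\}$ is a Fuglede set if and only if $h$ is operator Lipschitz.
\end{introtheorem}

The proofs rest on rank one perturbations. Let $\varphi$ be cyclic for $T$, with spectral measure $\mu$, and let $f$ be smooth. The derivative of $f(T+\alpha\langle\cdot,\varphi\rangle\varphi)$ at $\alpha=0$ is the integral operator on $L^2(\mu)$ whose kernel is the divided difference of $f$. For Lebesgue measure, this operator consists of two Hankel operators. We need trace norm estimates for such kernels that are uniform in $\mu$.

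Section \ref{S:tools} collects the tools. In Sections \ref{S:finite} and \ref{S:local}, we show that the trace norm of a divided difference controls its local approximation by kernels of rank two. In Section \ref{S:smooth}, we make the approximants bounded and write $\Phi(\fD f_1,\dots,\fD f_d)$ as a telescoping sum. Section \ref{S:proofs} contains the proofs of Theorems \ref{T:inverse}--\ref{T:Fuglede}, and Section \ref{S:examples} gives examples and consequences.

Several ideas come from earlier work. The reduction of rank on separated rectangles (Lemma \ref{L:rect}) is that of Nazarov and Peller \cite{NP}; see also \cite{BT}. Adaptive partitions were introduced into singular value estimates by Birman and Solomyak \cite{BS67}, and a count of disjoint intervals plays a similar role for canonical systems in \cite{LRW}. The random choice of boundaries follows Nazarov, Treil, and Volberg \cite{NTV}. The telescoping argument is modeled on Meyer's proof \cite{Me} of Bony's linearization theorem.

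\section{The main tools}\label{S:tools}

Unless stated otherwise, $C$ denotes an absolute constant that may change from line to line. We write $s_1(K)\ge s_2(K)\ge\dots$ for the singular values of an operator $K$, and $\|K\|_1$, $\|K\|_2$ for its trace norm and Hilbert--Schmidt norm.

\subsection{Schur multipliers and Loewner kernels}

We use two known facts. The definitions of $\fD$ and $\|\cdot\|_{\fM}$ apply to subsets of $\C$ without change.

\begin{proposition}\label{P:known}
\begin{enumerate}
\item \textup{(\cite[Sections 3.1--3.3]{AP})} Let $g$ be continuous on a closed set $\Gamma\subset\C$. Let $c\in[0,\infty]$ be the least constant with $\|g(N)X-Xg(N)\|\le c\|NX-XN\|$ for all bounded $X$ and all bounded normal $N$ with spectrum in $\Gamma$. Then $c\le\|\fD g\|_{\fM}\le2c$. If $\Gamma\subset\R$, then $c=\|g\|_{\OL}$.
\item \textup{(\cite[Theorem 5.1]{Pi})} Let $E$ be finite, and let $(P_x)_{x\in E}$ and $(Q_y)_{y\in E}$ be two families of mutually orthogonal projections. Then
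\[
 \Big\|\sum_{x,y}G(x,y)P_xXQ_y\Big\|\le\|G\|_{\fM}\|X\|
\]
for every function $G$ on $E\times E$ and every bounded operator $X$.
\end{enumerate}
\end{proposition}

From now until the end of Section \ref{S:smooth}, $E\subset\R$ is a finite set and $\mu$ is a measure on $E$ that gives positive mass to every point. A \emph{kernel} is a function on $E\times E$, identified with its integral operator on $L^2(\mu)$. For $A,B\subset\R$, we put $K_{A,B}:=\one_AK\one_B$ and $K_A:=K_{A,A}$. If the sets $A_j$ are disjoint, then
\begin{equation}\label{eq:pinch}
 \sum_j\|K_{A_j}\|_2\le\sum_j\|K_{A_j}\|_1\le\|K\|_1 .
\end{equation}

\begin{lemma}\label{L:dual}
For every kernel $G$, one has $\frac12\|G\|_{\fM}\le\sup_\mu\|G\|_1\le\|G\|_{\fM}$, where the supremum is taken over the probability measures $\mu$ as above.
\end{lemma}

\begin{proof}
By duality and convexity, $\|G\|_{\fM}$ is the supremum of the trace norms of the matrices $(u(x)G(x,y)v(y))$, where $u$ and $v$ are unit vectors in $\ell^2(E)$ with nonzero entries. The choice $u=v=\sqrt\mu$ gives the second inequality. For the first one, take $\mu=(|u|^2+|v|^2)/2$ and note that $|u|,|v|\le\sqrt{2\mu}$.
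\end{proof}

A \emph{Loewner kernel} is a real kernel that agrees off the diagonal with $\fD g$ for a real function $g$. Its diagonal is arbitrary. A kernel on $\Omega\times\Omega$, where $\Omega\subset E$, is \emph{hyperbolic} if it has the form
\begin{equation}\label{eq:hyp}
 H(x,y)=a_0+\frac{a_1}{(x-z)(y-z)},\qquad a_0,a_1\in\R,\quad z\in\R\setminus\Omega .
\end{equation}
It is \emph{elementary} if $a_0=0$ or $a_1=0$. Hyperbolic kernels are Loewner kernels of rank at most two.

\subsection{Rings}

A \emph{ring} with center $c$ and outer radius $b>0$ is a set
\[
 R=\{x\in\R:a\le|x-c|\le b\},\qquad 0\le a\le b/2 .
\]
Every point of $R$ lies in an interval of length $b/2$ that is contained in $R$. For an interval $I$, we denote by $\theta I$ the closed concentric interval of length $\theta|I|$. We say that $I$ \emph{cuts} a set if the set meets both $I$ and $\R\setminus2I$. A family of intervals cuts a set if one of its members does.

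\begin{lemma}\label{L:rings}
\begin{enumerate}
\item An interval cuts at most $16$ pairwise disjoint rings.
\item Let $0<\eps<1$. Among more than $8\eps^{-2}$ pairwise disjoint rings, there are two, $R$ and $R'$, such that $\sup_{x\in R}|x-c|\le\eps^2\inf_{y\in R'}|y-c|$, where $c$ is the center of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ring that is cut by $I$ has outer radius at least $|I|/4$. Hence it covers a part of $2I$ of length at least $|I|/8$.

(2) Let $R$ have the least outer radius $b$, and put $I=[c-b\eps^{-2},c+b\eps^{-2}]$. Each of the rings that meets $I$ covers a part of $2I$ of length at least $b/2$. So at most $8\eps^{-2}$ of them meet $I$.
\end{proof}

\begin{lemma}\label{L:points}
Let $Z\subset\R$ be finite and $0<\eps\le1/10$. There is a family $\cI(Z,\eps)$ of at most $C\eps^{-2}|Z|$ dyadic intervals with the following property. If a nonempty set $\Omega$ is not cut by $\cI(Z,\eps)$, then for all distinct $z,z'\in Z$,
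\[
 \dist(z,\Omega)\ge|z-z'|/\eps\qquad\text{or}\qquad\diam\Omega\le\eps|z-z'| .
\]
\end{lemma}

\begin{proof}
We use the farthest point ordering \cite{Go}. Enumerate $Z$ so that, for $j\ge2$, the point $z_j$ maximizes the distance to $\{z_1,\dots,z_{j-1}\}$, and call this distance $r_j$. For each $j\ge2$, take all dyadic intervals with length in $(\eps r_j/8,\eps r_j/4]$ that meet $[z_j-7r_j/\eps,z_j+7r_j/\eps]$.

Let $r=|z-z'|>0$. Consider the first point of the enumeration within distance $r/3$ of $z$, and the first one within distance $r/3$ of $z'$. They are distinct. If $z_j$ is the later of the two, then $r/3<r_j\le5r/3$ and $|z_j-z|\le4r/3$. Suppose that $\dist(z,\Omega)<r/\eps$. Then $\Omega$ has a point within distance $7r_j/\eps$ of $z_j$, so it meets one of the intervals $I$ chosen for $j$. Therefore $\Omega\subset2I$ and $\diam\Omega\le\eps r_j/2\le\eps r$.
\end{proof}

\begin{lemma}\label{L:cover}
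Let $\mathcal B$ be a family of rings whose radii are bounded away from zero, and suppose that it contains at most $n$ pairwise disjoint rings. Then there is a family $\cI$ of at most $Cn$ dyadic intervals such that every nonempty bounded set that is not cut by $\cI$ lies in a ring outside $\mathcal B$.
\end{lemma}

\begin{proof}
Choose $R_1,R_2,\dots\in\mathcal B$ successively. At each step, consider the members of $\mathcal B$ that are disjoint from the previous choices, and take one whose outer radius is at most twice the infimum. The process stops after at most $n$ steps. Let $c_j$ and $b_j$ be the center and the outer radius of $R_j$, and let $Z$ consist of the points $c_j+kb_j/10$ with integers $|k|\le13$.

Let $R\in\mathcal B$, and let $R_j$ be the first chosen ring that meets $R$. Then $R$ has outer radius at least $b_j/2$, so it contains an interval of length $b_j/4$ that meets $R_j$. Thus every ring in $\mathcal B$ contains two points of $Z$.

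Put $\cI=\cI(Z,1/10)$, and let $\Omega$ not be cut by $\cI$. It suffices to find a ring that contains $\Omega$ and at most one point of $Z$. This is clear if $r:=\diam\Omega=0$. Otherwise, fix $x_0\in\Omega$. If $[x_0-r,x_0+r]$ contains at most one point of $Z$, we take this interval. If not, let $z$ be one of these points and put $a=\dist(z,\Omega)\le r$. By Lemma \ref{L:points}, every other $z'\in Z$ with $|z-z'|\le2r$ satisfies $|z-z'|\le a/10$. Since such a point exists, $a>0$. The ring $\{a\le|x-z|\le2r\}$ contains $\Omega$ and misses $Z$.
\end{proof}

\subsection{Random partitions}

A finite family of intervals \emph{generates} a partition of $E$: two points lie in the same cell if they belong to the same intervals. With $n$ intervals, there are at most $2n+1$ cells.

A set $\rho\subset E\times E$ is a \emph{separated rectangle} if it is of the form $A\times B$ or $B\times A$, where $A\subset W$ and $B\cap3W=\emptyset$ for some interval $W$. We write $\one_\rho L$ for the kernel that equals $L$ on $\rho$ and vanishes elsewhere.

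\begin{lemma}\label{L:rect}
Let $\rho$ be a separated rectangle. Suppose that on $\rho$, the kernel $L$ is the difference of a Loewner kernel and a kernel of rank at most two. Then $\one_\rho L=\sum_{l\ge0}L^{(l)}$ with
\[
 \rank L^{(l)}\le6,\qquad\|L^{(l)}\|_1\le4\cdot3^{-l}\|\one_\rho L\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho=A\times B$. Let $c$ be the center of $W$ and put $q(x,y)=(x-c)/(y-c)$, so that $|q|\le1/3$ on $\rho$. Define $L^{(l)}=\one_\rho L(1-q)q^l$, with pointwise products. One has $\fD g\cdot(1-q)=(g(y)-g(x))/(y-c)$, which has rank at most two. Multiplication by $q$ does not increase the rank. Hence $\rank L^{(l)}\le6$, and $\|L^{(l)}\|_1\le\sqrt6\cdot\frac43\cdot3^{-l}\|\one_\rho L\|_2$.
\end{proof}

\begin{lemma}\label{L:random}
Let $\cP$ be the partition of $E$ generated by a finite family of intervals, and let $\cI$ be a finite family of dyadic intervals. Let $n\ge1$ bound the total number of intervals in the two families. Let $w$ be a symmetric finite measure on $E\times E$. Let finitely many rings carry weights $\omega(R)\ge0$ with $\sum_R\omega(R)\one_R\le\omega_0$.

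Then there are intervals $I\subset\tilde I\subset2I$, $I\in\cI$, such that the partition $\cP'$ generated by the old intervals and the $\tilde I$ has the following properties.
\begin{enumerate}
\item It has at most $3n$ cells, and none of them is cut by $\cI$.
\item The set of pairs $(x,y)$ that lie in one cell of $\cP$ but in different cells of $\cP'$ is a disjoint union of separated rectangles, each contained in $\Omega\times\Omega$ for some $\Omega\in\cP$. These rectangles can be divided into families $\mathcal G_0,\mathcal G_1,\dots$ with
\[
 |\mathcal G_k|\le Cn,\qquad\sum_{\rho\in\mathcal G_k}w(\rho)^{1/2}\le C2^{-k/4}\big(n\,w(E\times E)\big)^{1/2}.
\]
\item The rings that meet both $\tilde I$ and its complement for some $I\in\cI$ have total weight at most $C\omega_0|\cI|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde I=\theta_II$, where the $\theta_I$ are independent and uniformly distributed in $[1,2]$. Property (1) holds for every choice.

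Insert the intervals $\tilde I$ one at a time. Fewer than $3n$ times, a cell is divided into two nonempty parts $A\subset\tilde I$ and $B\subset\R\setminus\tilde I$. The set in (2) is the disjoint union of the resulting sets $A\times B$ and $B\times A$.

Fix one such division. Partition $\tilde I$ into $2^k$ equal intervals, and let $W_k(x)$ be the one that contains $x$. Assign to $(x,y)\in A\times B$ the least $k\ge0$ with $y\notin3W_k(x)$. The pairs with given $k$ and given $W_k(x)$ form a separated rectangle. We put it and its transpose into $\mathcal G_k$. If $k\ge1$, then $y\in3W_{k-1}(x)\setminus\tilde I$. Hence $W_{k-1}(x)$ is the first or the last interval of its generation, and $|x-y|\le2^{3-k}|I|$. In particular, $|\mathcal G_k|\le Cn$.

Let $\Gamma_k$ be the set of pairs $(x,y)$ for which some $\tilde I$ with $|I|\ge2^{k-3}|x-y|$ contains exactly one of the two points. For fixed $x\ne y$ and $I$, the probability that $\tilde I$ contains exactly one of them is at most $2|x-y|/|I|$. It vanishes unless $x$ or $y$ lies in $2I$, which happens for at most six dyadic intervals of each length. So $(x,y)\in\Gamma_k$ with probability at most $C2^{-k}$, and
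\begin{equation}\label{eq:E1}
 \mathbb E\sum_{k\ge1}2^{k/2}w(\Gamma_k)\le Cw(E\times E).
\end{equation}

A ring $R$ of outer radius $b$ meets both $\tilde I$ and its complement with probability at most $\min\{1,4b/|I|\}$. This probability vanishes unless $R$ meets $2I$, and then $R\cap4I$ has length at least $\min\{b/2,|I|\}$. So the probability is at most $8|R\cap4I|/|I|$, and the expectation of the total weight in (3) is at most $32\omega_0|\cI|$.

By Markov's inequality, there is a choice for which this weight and the sum in \eqref{eq:E1} are both at most three times their expectations. The rectangles in $\mathcal G_k$, $k\ge1$, are disjoint subsets of $\Gamma_k$. Hence (2) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{On Loewner kernels of nearly finite rank}\label{S:finite}

For a Loewner kernel $L$ and a ring $R$, let $\gamma(L,R)$ be the Hilbert--Schmidt distance from $L_R$ to the elementary kernels on $R\cap E$. Let $\beta(L,R)$ be the distance to the hyperbolic kernels. Both vanish if $R$ contains at most one point of $E$. Therefore Lemma \ref{L:cover} applies to the families $\{R:\gamma(L,R)\ge\tau\}$ and $\{R:\beta(L,R)\ge\tau\}$ for every $\tau>0$.

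In this section we show that a Loewner kernel that is close to finite rank is close to an elementary kernel on most rings. We begin with the block between two rings of very different scales.

\begin{lemma}\label{L:two}
Let $L$ be a Loewner kernel. Let $R$, $R'$, $c$, and $\eps$ be as in Lemma \ref{L:rings}\,(2), and suppose that both rings meet $E$. Let $P$ and $P'$ be the orthogonal projections onto the multiples of $\one_R(x)$ and of $\one_{R'}(x)/(x-c)$, respectively. Then
\[
 \min\big\{\|(1-P)L_{R,R'}\|_2,\ \|(1-P')L_{R',R}\|_2\big\}\le3\eps\|L_{R\cup R'}\|_2 .
\]
\end{lemma}

\begin{proof}
Assume that $c=0$. Put $r=\sup_R|x|$, $r'=\inf_{R'}|y|$, $\sigma=\mu(R)$, and $\sigma'=\int_{R'}y^{-2}\,d\mu(y)$. Let $L=\fD g$ off the diagonal. On $R\times R'$, define
\[
 G(x,y):=\frac{g(y)-g(x)}{y}=L(x,y)\Big(1-\frac xy\Big).
\]
Then $\|L_{R,R'}-G\|_2\le\eps^2\|L_{R,R'}\|_2$. Writing variances as double integrals, we obtain
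\begin{align*}
 \|(1-P)G\|_2^2&=\frac{\sigma'}{2\sigma}\iint_{R\times R}|g(x)-g(x')|^2\,d\mu\,d\mu\le\frac{2\sigma'r^2}{\sigma}\|L_R\|_2^2,\\
 \|G(1-P')\|_2^2&=\frac{\sigma}{2\sigma'}\iint_{R'\times R'}\frac{|g(y)-g(y')|^2}{y^2y'^2}\,d\mu\,d\mu\le\frac{2\sigma}{\sigma'r'^2}\|L_{R'}\|_2^2 .
\end{align*}
The two coefficients on the right have product $4r^2/r'^2\le4\eps^4$. So one of them is at most $2\eps^2$. Since $\sqrt2\eps+\eps^2\le3\eps$, the claim follows.
\end{proof}

\begin{proposition}\label{P:count}
For $m\in\N$ and $0<\eta<1$, there is a number $J=J(m,\eta)$ with the following property. Let $L$ be a Loewner kernel with $\|L\|_2\le\lambda$, and let $\tau>0$. If there are $n$ pairwise disjoint rings with $\gamma(L,R)\ge\tau$, then
\[
 n\le J+\frac{\eta\lambda}{\tau}+\frac C\tau\sum_{j>m}\min\Big\{s_j(L),\frac{s_j(L)^2}{\tau}\Big\}.
\]
\end{proposition}

\begin{proof}
Put $\eps=\eta/(64\sqrt m)$. Let $\Pi$ be the projection onto eigenvectors belonging to the $m$ eigenvalues of $L$ of largest modulus (or $\Pi=1$ if $|E|\le m$). Write $X=L\Pi$ and $V=L-X$.

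For each of the $n$ rings, let $G_R=\Pi\one_R\Pi\ge0$. Since $\sum_R\tr G_R\le m$, at least $n/2$ rings satisfy $\|G_R\|\le2m/n$. The ball of radius $2m/n$ in the space of self-adjoint operators on $\operatorname{Ran}\Pi$ can be divided into $J_1(m,\eps)$ classes of diameter at most $\eps^2/n$. Within each class, we remove pairs $R,R'$ as in Lemma \ref{L:rings}\,(2) for as long as possible. This produces $p$ disjoint pairs, where
\begin{equation}\label{eq:pairs}
 n\le4p+16\eps^{-2}J_1 .
\end{equation}

Consider one pair and put $U=R\cup R'$. Suppose that the minimum in Lemma \ref{L:two} is attained by the first term. In the other case, interchange $(R,P)$ and $(R',P')$ below. The kernel $PL_RP$ is elementary and $L_R$ is self-adjoint, so
\[
 \tau\le\|L_R-PL_RP\|_2\le2\|(1-P)L_R\|_2\le2\|(1-P)X_R\|_2+2\|V_U\|_2 .
\]
With $Y=(1-P)\one_RX$, one has $\|(1-P)X_R\|_2^2=\tr(YG_RY^*)$ and $\|(1-P)X_{R,R'}\|_2^2=\tr(YG_{R'}Y^*)$. Therefore
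\[
 \|(1-P)X_R\|_2\le\|(1-P)X_{R,R'}\|_2+\eps n^{-1/2}\|\one_UX\|_2 .
\]
By Lemma \ref{L:two}, $\|(1-P)X_{R,R'}\|_2\le3\eps\|X_U\|_2+4\|V_U\|_2$. Altogether,
\begin{equation}\label{eq:onepair}
 \tau\le6\eps\|X_U\|_2+2\eps n^{-1/2}\|\one_UX\|_2+10\|V_U\|_2 .
\end{equation}

Write $V=V'+V''$, where $V'$ contains the eigenvalues of $V$ of modulus greater than $\tau$. We sum \eqref{eq:onepair} over the pairs and use \eqref{eq:pinch}, the Cauchy--Schwarz inequality, and $\|X\|_1\le\sqrt m\,\lambda$. This gives
\[
 p\tau\le8\eps\sqrt m\,\lambda+10\|V'\|_1+10\sqrt p\,\|V''\|_2 .
\]
The last term is at most $p\tau/2+50\|V''\|_2^2/\tau$. In view of \eqref{eq:pairs}, the proof is complete.
\end{proof}

\section{On the local approximation of Loewner kernels}\label{S:local}

The purpose of this section is to prove the following estimate.

\begin{theorem}\label{T:local}
Let $K$ be a Loewner kernel. Let $n(K,\tau)$ be the largest number of pairwise disjoint rings with $\beta(K,R)\ge\tau$. Then
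\[
 \int_0^\infty n(K,\tau)\,d\tau\le C\|K\|_1 .
\]
\end{theorem}

We first iterate Proposition \ref{P:count}. This approximates $K$ locally by long sums of elementary kernels. Afterwards we replace each sum by a single hyperbolic kernel. We may assume that $K\ne0$.

\subsection{A tree of elementary kernels}

In the next statement, a set that occurs in several partitions is regarded as a different cell in each of them.

\begin{proposition}\label{P:tree}
There is an absolute constant $\delta\in(0,1/2]$ with the following property. Put $\lambda_i=\delta^i\|K\|_2$. For $i\ge1$, let $\cF_i$ be a finite family of pairwise disjoint rings, empty for large $i$. Then there are successively finer partitions $\cQ_0=\{E\},\cQ_1,\cQ_2,\dots$ of $E$, and an elementary kernel $M_\Omega$ on each cell $\Omega\in\cQ_i$, $i\ge1$, such that:
\begin{enumerate}
\item if $\Omega=\Omega_i\subset\dots\subset\Omega_1$ with $\Omega_l\in\cQ_l$, then $\|M_\Omega\|_2\le2\lambda_{i-1}$, and
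\[
 L_\Omega:=\big(K-M_{\Omega_1}-\dots-M_{\Omega_i}\big)_\Omega\quad\text{satisfies}\quad\|L_\Omega\|_2\le\lambda_i;
\]
\item $\sum_{i\ge0}\lambda_i|\cQ_i|\le C\|K\|_1$;
\item $\sum_{i\ge1}\lambda_i|\cF_i\setminus\cF_i'|\le C\|K\|_1$, where $\cF_i'$ consists of the rings $R\in\cF_i$ for which $R\cap E$ lies in one cell of $\cQ_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m,\kappa_0\in\N$ and $0<\eta<1$ be parameters, to be fixed in Step 4. Until then, the constants $C$ do not depend on them. With $J=J(m,\eta)$, choose $N\in\N$ such that
\begin{equation}\label{eq:N}
 N(J+1)\le\eta\,2^{N/2},
\end{equation}
and put $\delta=2^{-N}$.

\smallskip
\emph{Step 1. The construction.} For the cell of $\cQ_0$, put $L_E=K$. Suppose that $\cQ_i$ has been constructed, and fix $\Omega\in\cQ_i$. We work with the Loewner kernel $L=L_\Omega$ on the set $\Omega$, in place of $E$. For $1\le t\le N$, let $n_t(\Omega)$ be the largest number of pairwise disjoint rings with $\gamma(L,R)\ge2^{-t}\lambda_i$, and put
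\[
 \nu_t(\Omega)=\sum_{s=1}^t\big(1+n_s(\Omega)\big).
\]

Start with $\cP_0=\{\Omega\}$ and $\mathbf L_0=L$. To pass from $t-1$ to $t$, take the family $\cI$ of at most $Cn_t(\Omega)$ intervals that Lemma \ref{L:cover} provides for these rings. Apply Lemma \ref{L:random} to $\cP_{t-1}$ and $\cI$, with
\[
 w=|\mathbf L_{t-1}|^2\,\mu\otimes\mu,\qquad\omega(R)=\sum_{j>i:\,R\in\cF_j}\lambda_j,\qquad\omega_0=2\lambda_{i+1}.
\]
This yields a partition $\cP_t$ with at most $C\nu_t(\Omega)$ cells. Each cell $\Omega'$ lies in a ring with $\gamma(L,R)<2^{-t}\lambda_i$. Hence there is an elementary kernel $M$ on $\Omega'$ with $\|(L-M)_{\Omega'}\|_2\le2^{-t}\lambda_i$. Let $\mathbf L_t$ be the direct sum of the blocks $(L-M)_{\Omega'}$.

The cells of the partitions $\cP_N$, for all $\Omega\in\cQ_i$, form $\cQ_{i+1}$. The kernels $M$ chosen for $t=N$ are the $M_{\Omega'}$. Then (1) holds.

The difference $\mathbf L_{t-1}-\mathbf L_t$ is the sum of the kernels $\one_\rho\mathbf L_{t-1}$, over the rectangles from Lemma \ref{L:random}\,(2), and a kernel of rank at most $2|\cP_t|$. Also $\|\mathbf L_{t-1}\|_2\le C\nu_t(\Omega)^{1/2}2^{-t}\lambda_i$. Expand each $\one_\rho\mathbf L_{t-1}$ by Lemma \ref{L:rect}. Given $\kappa\in\N$, collect the terms with $\rho\in\mathcal G_k$, $k<4\kappa$, and $l<\kappa$. We find that $\mathbf L_{t-1}-\mathbf L_t$ is the sum of a kernel of rank at most $C\kappa^2\nu_t(\Omega)$ and a kernel of trace norm at most $C2^{-\kappa}\nu_t(\Omega)2^{-t}\lambda_i$.

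Let $D_{i,t}$ be the direct sum of these differences over $\Omega\in\cQ_i$, and put $\nu_{i,t}=\sum_{\Omega\in\cQ_i}\nu_t(\Omega)$. For every $\kappa\in\N$, we have shown that
\begin{equation}\label{eq:D}
 D_{i,t}=X+V,\qquad\rank X\le C\kappa^2\nu_{i,t},\qquad\|V\|_1\le C2^{-\kappa}\nu_{i,t}2^{-t}\lambda_i .
\end{equation}
Moreover, $\mathbf K_i:=\bigoplus_{\Omega\in\cQ_i}L_\Omega$ satisfies
\begin{equation}\label{eq:tele}
 K-\mathbf K_i=\sum_{l<i}\sum_{t=1}^ND_{l,t}.
\end{equation}

\smallskip
\emph{Step 2. The number of cells.} Define
\[
 \phi_i(s)=\min\Big\{\frac{\lambda_i}{\sqrt m},\,s,\,\frac{s^2}{\lambda_{i+1}}\Big\},\qquad\Theta_i=\sum_j\phi_i\big(s_j(\mathbf K_i)\big),\qquad Y_i=\eta\lambda_i|\cQ_i|+\Theta_i .
\]
For $\Omega\in\cQ_i$ and $j>m$, one has $s_j(L_\Omega)\le\lambda_i/\sqrt m$. Hence Proposition \ref{P:count} gives
\[
 n_t(\Omega)\le J+\eta2^t+C2^t\lambda_i^{-1}\sum_j\phi_i\big(s_j(L_\Omega)\big).
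\]
Summing and using \eqref{eq:N}, we obtain
\begin{equation}\label{eq:nu}
 \nu_{i,t}\le N(J+1)|\cQ_i|+C2^tY_i/\lambda_i\le C2^{-(N-t)/2}\,Y_i/\lambda_{i+1}.
\end{equation}
In particular,
\begin{equation}\label{eq:cells}
 \lambda_{i+1}|\cQ_{i+1}|\le C\lambda_{i+1}\nu_{i,N}\le CY_i .
\end{equation}

\smallskip
\emph{Step 3. Comparison of $\mathbf K_i$ with $K$.} Fix $i$. For $l<i$ and $1\le t\le N$, put $q=N(i-l)-t$. Different pairs $(l,t)$ give different $q$, and $q\ge i-l-1$. One has $2^{-t}\lambda_l=2^q\lambda_i$, and \eqref{eq:nu} gives $\nu_{l,t}\le C2^{-q/2}Y_l/\lambda_i$. Apply \eqref{eq:D} to $D_{l,t}$ with $\kappa=q+\kappa_0$ and insert the result into \eqref{eq:tele}. With $\Sigma_i=\sum_{l<i}2^{-(i-l)/4}Y_l$, this yields
\[
 \mathbf K_i=K-X-V,\qquad r:=\rank X\le C\kappa_0^2\,\Sigma_i/\lambda_i,\qquad\|V\|_1\le C2^{-\kappa_0}\Sigma_i .
\]
Now $s_{r+2j-1}(\mathbf K_i)\le s_j(K)+s_j(V)$. The function $\phi_i$ is nondecreasing and satisfies $\phi_i(a+b)\le4\phi_i(a)+4\phi_i(b)$. Therefore
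\begin{equation}\label{eq:Theta}
\begin{split}
 \Theta_i&\le\frac{r\lambda_i}{\sqrt m}+8\sum_j\phi_i\big(s_j(K)\big)+8\|V\|_1\\
 &\le8\sum_j\phi_i\big(s_j(K)\big)+C\Big(\frac{\kappa_0^2}{\sqrt m}+2^{-\kappa_0}\Big)\Sigma_i .
\end{split}
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} One has $\sum_i\phi_i(s)\le5s$. Indeed, the indices with $\lambda_i\le s$ contribute at most $2s$, so do those with $\lambda_{i+1}\ge s$, and there is at most one other index. Hence \eqref{eq:cells} and \eqref{eq:Theta} give, for every $i_0$,
\[
 \sum_{i\le i_0}Y_i\le41\|K\|_1+C\Big(\eta+\frac{\kappa_0^2}{\sqrt m}+2^{-\kappa_0}\Big)\sum_{i\le i_0}Y_i .
\]
Choose $\eta$, then $\kappa_0$, and then $m$ so that the coefficient of the last sum is at most $1/2$. These choices, and hence $\delta$, are absolute. We get $\sum_iY_i\le82\|K\|_1$, and (2) follows from \eqref{eq:cells}.

A ring in $\cF_j\setminus\cF_j'$ is split by one of the intervals $\tilde I$ that were used in passing from $\cQ_i$ to $\cQ_{i+1}$ for some $i<j$. By Lemma \ref{L:random}\,(3), the sum in (3) is therefore at most $C\sum_i\lambda_{i+1}\nu_{i,N}\le C\sum_iY_i$.
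\end{proof}

\subsection{Proof of Theorem \ref{T:local}}

Fix $i_0$. For $1\le i\le i_0$, let $\cF_i$ be a family of $n(K,4\lambda_i)$ pairwise disjoint rings with $\beta(K,R)\ge4\lambda_i$. The function $n(K,\cdot)$ is nonincreasing and vanishes for $\tau>\lambda_0$. So it suffices to bound $\sum_i\lambda_i|\cF_i|$ independently of $i_0$. We apply Proposition \ref{P:tree}. By its part (3), only the families $\cF_i'$ have to be considered.

Each $M_\Omega$ with $\Omega\in\cQ_l$ is either constant or of the form $\pm u_\Omega(x)u_\Omega(y)$, where $u_\Omega(x)=\alpha_\Omega\one_\Omega(x)/(x-z_\Omega)$. We call $z_\Omega$ a \emph{pole of level $l$}. Sums over $\Omega$ below refer to these cells only. One has $\|u_\Omega\|^2\le2\lambda_{l-1}$, so $\sum_\Omega\|u_\Omega\|^2\le C\|K\|_1$. We shall use that if $|u-v|\le\eps|u|$ on $R\cap E$ and $\eps\le1$, then
\begin{equation}\label{eq:uv}
 \|(u\otimes u-v\otimes v)_R\|_2\le3\eps\|\one_Ru\|^2 .
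\end{equation}

Let $R\in\cF_i'$ have center $c$ and outer radius $b$, and let $R\cap E\subset\Omega_i\subset\dots\subset\Omega_1$. Call a pole $z_{\Omega_l}$ \emph{far} if $|z_{\Omega_l}-c|\ge10b$, and \emph{near} otherwise. If there are near poles, let $z_*$ be the one of least level. In $M_{\Omega_1}+\dots+M_{\Omega_i}$, replace $1/(x-z_{\Omega_l})$ by $1/(c-z_{\Omega_l})$ for the far poles and by $1/(x-z_*)$ for the near poles. The result is a hyperbolic kernel on $R\cap E$. Let $e_{\mathrm{far}}(R)$ and $e_{\mathrm{near}}(R)$ be the Hilbert--Schmidt norms on $R\times R$ of the errors caused by the two replacements. Then
\[
 4\lambda_i\le\beta(K,R)\le\lambda_i+e_{\mathrm{far}}(R)+e_{\mathrm{near}}(R),
\]
so one of the two errors is at least $\lambda_i$.

\smallskip
\emph{Far poles.} For a dyadic interval $W$, put
\[
 a(W)=\sum_\Omega\int_{\{x\in3W:\ |x-z_\Omega|\ge|W|\}}\frac{|W|}{|x-z_\Omega|}\,|u_\Omega(x)|^2\,d\mu(x).
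\]
Summing geometric series, we get $\sum_Wa(W)\le C\sum_\Omega\|u_\Omega\|^2\le C\|K\|_1$. Let $W(R)$ be the dyadic interval with $c\in W(R)$ and $b\le|W(R)|<2b$. Then $R\subset3W(R)$, and at most six disjoint rings share the same $W(R)$. By \eqref{eq:uv} with $\eps=b/|z_{\Omega_l}-c|$, one has $e_{\mathrm{far}}(R)\le6a(W(R))$. Consequently,
\[
 \sum_i\lambda_i\,\#\{R\in\cF_i':e_{\mathrm{far}}(R)\ge\lambda_i\}\le6\sum_W\ \sum_{i:\,\lambda_i\le6a(W)}\lambda_i\le C\|K\|_1 .
\]

\smallskip
\emph{Near poles.} Let $Z_l$ be the set of all poles of level at most $l$, and put $\eps_s=\delta^{s/3}/10$. Discard from $\cF_i'$ the rings that are cut by $\cI(Z_l,\eps_{i-l})$ for some $l\le i$. By Lemmas \ref{L:rings}\,(1) and \ref{L:points}, the discarded rings contribute at most
\[
 C\sum_i\sum_{l\le i}\lambda_i\eps_{i-l}^{-2}|Z_l|\le C\sum_l\lambda_l|Z_l|\le C\sum_l\lambda_l|\cQ_l|\le C\|K\|_1
\]
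to the sum $\sum_i\lambda_i|\cF_i'|$.

Let $R$ be one of the remaining rings, and let $z=z_{\Omega_l}\ne z_*$ be a near pole. Both $z$ and $z_*$ belong to $Z_l$, and $|z-z_*|<10\diam R$. Hence Lemma \ref{L:points} gives $|z-z_*|\le\eps_{i-l}\dist(z_*,R)$. By \eqref{eq:uv},
\[
 e_{\mathrm{near}}(R)\le3\sum_{l\le i}\eps_{i-l}\|\one_Ru_{\Omega_l}\|^2 .
\]
The rings in $\cF_i'$ are disjoint. So the sum of $e_{\mathrm{near}}(R)$ over all $i$ and all remaining rings is at most $6\sum_i\sum_{l\le i}\eps_{i-l}\lambda_{l-1}|\cQ_l|\le C\|K\|_1$. This bounds the contribution of the remaining rings with $e_{\mathrm{near}}(R)\ge\lambda_i$. \qed

\section{On smooth functions of Loewner kernels}\label{S:smooth}

In this section, $\mathbf K=(K_1,\dots,K_d)$ is a tuple of Loewner kernels with $|K_j|\le1$ pointwise, and $\Phi$ is as in Theorem \ref{T:calculus}. We abbreviate $\|\Phi\|:=\|\Phi\|_{C^{4d+2}}$, and constants may depend on $d$. The function $\Phi$ is always applied entrywise. We prove the following theorem.

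\begin{theorem}\label{T:trace}
One has $\|\Phi(\mathbf K)\|_1\le C\|\Phi\|\sum_{j=1}^d\|K_j\|_1$.
\end{theorem}

\subsection{Bounded approximants}

A hyperbolic kernel that is close to $K_j$ in the Hilbert--Schmidt norm may still take very large values, and $\Phi$ cannot be controlled there. A bounded number of further cuts removes this difficulty.

\begin{lemma}\label{L:bounded}
Let $H$ be a hyperbolic kernel on $\Omega\subset E$. There is a family $\cI$ of at most $20$ dyadic intervals such that every set $\Omega'\subset\Omega$ that is not cut by $\cI$ has one of the following properties:
\begin{enumerate}
\item $|H|\le60$ on $\Omega'\times\Omega'$;
\item $\|K_{\Omega'}\|_2\le4\|(K-H)_{\Omega'}\|_2$ for every kernel $K$ with $|K|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be given by \eqref{eq:hyp}. Suppose first that $|H(x,x)|\ge2$ for all $x\in\Omega'$. Divide $\Omega'$ into at most four parts according to the signs of $x-z$ and of $H(x,x)$. If $x$ and $y$ lie in the same part, then $H(x,y)$ lies between $H(x,x)$ and $H(y,y)$, so $|K(x,y)-H(x,y)|\ge1$. Hence each part has measure at most $\|(K-H)_{\Omega'}\|_2$. Since $\|K_{\Omega'}\|_2\le\mu(\Omega')$, property (2) holds.

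It remains to ensure (1) when $|H(x_0,x_0)|<2$ for some $x_0\in\Omega'$. We may assume that $a_0\ge0$ and $a_1\ne0$. We shall use at most two intervals $I$, which need not be dyadic. Each can be replaced by the at most ten dyadic intervals with length in $(|I|/8,|I|/4]$ that meet it, because a set that is cut by $I$ is cut by one of these.

If $a_0\le10$, put $r=(|a_1|/12)^{1/2}$ and $I=[z-r/2,z+r/2]$. Then $|x_0-z|>r$, that is, $x_0\notin2I$. So $\Omega'$ misses $I$, and $|H|\le10+48$ on $\Omega'\times\Omega'$.

If $a_0>10$, then $x_0$ can exist only if $a_1<0$. With $r=(|a_1|/a_0)^{1/2}$, one has
\[
 H(x,y)=a_0\Big(1-\frac{r^2}{(x-z)(y-z)}\Big).
\]
Hence $x_0$ lies in one of the intervals $I_\pm=z\pm r\,[1-2/a_0,1+2/a_0]$. If neither of them cuts $\Omega'$, then $\Omega'\subset2I_+$ or $\Omega'\subset2I_-$. In both cases $|H|\le a_0\big((1-4/a_0)^{-2}-1\big)\le23$ on $\Omega'\times\Omega'$.
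\end{proof}

Call a tuple $\mathbf M=(M_1,\dots,M_d)$ of real kernels on a rectangle \emph{admissible} if each $M_j$ has rank at most two and $|M_j|\le60$.

\begin{lemma}\label{L:Fourier}
Let $\rho=A\times B\subset E\times E$, and let $\mathbf M$ be admissible on $\rho$. Suppose that either $\mathbf M'$ is admissible on $\rho$, or $\rho$ is separated and $\mathbf M'=\mathbf K$. Then
\[
 \big\|\one_\rho\big(\Phi(\mathbf M')-\Phi(\mathbf M)\big)\big\|_1\le C\|\Phi\|\sum_j\|\one_\rho(M_j'-M_j)\|_2 .
\]
\end{lemma}

\begin{proof}
By transposition, we may assume in the second case that $A\subset W$ and $B\cap3W=\emptyset$. We claim that there is a map $u:A\to[-1,1]^{4d}$ such that each $M_j$ and each $M_j'$ has the form $\Xi(u(x),y)$, where $\Xi(\cdot,y)$ is smooth on $[-2,2]^{4d}$ and its derivatives of each order are bounded by constants that depend only on that order.

For a component $M_j$ of rank $k\le2$, choose $k$ columns that span a parallelepiped of maximal volume. By Cramer's rule,
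\[
 M_j(x,y)=\sum_{l\le k}M_j(x,y_l)v_l(y),\qquad|v_l|\le1 .
\]
We use the functions $M_j(\cdot,y_l)/60$ as coordinates of $u$, and we treat an admissible $\mathbf M'$ in the same way.

If $\mathbf M'=\mathbf K$, let $W$ have center $c$ and length $2r$. Write $K_j=\fD g_j$ off the diagonal, and extend $g_j$ to $\R$ with Lipschitz constant at most $1$. With $\sigma(y)=r/(c-y)$, one has $|\sigma|\le1/3$ on $B$, and on $\rho$,
\[
 K_j(x,y)=\frac{\fD g_j(c,y)+\sigma(y)\,\big(g_j(x)-g_j(c)\big)/r}{1+\sigma(y)\,(x-c)/r}.
\]
So $\mathbf K$ requires the $d+1\le2d$ coordinates $(x-c)/r$ and $(g_j(x)-g_j(c))/r$. This proves the claim.

Now write
\[
 \Phi(\mathbf M')-\Phi(\mathbf M)=\sum_j(M_j'-M_j)\Psi_j,\qquad\Psi_j=\int_0^1(\partial_j\Phi)\big(\mathbf M+s(\mathbf M'-\mathbf M)\big)\,ds .
\]
By the claim, $\Psi_j(x,y)=\Xi_j(u(x),y)$, where $\Xi_j(\cdot,y)$ has norm at most $C\|\Phi\|$ in $C^{4d+1}([-2,2]^{4d})$. Multiply $\Xi_j(\cdot,y)$ by a smooth cutoff that equals $1$ on $[-1,1]^{4d}$ and is supported in $(-2,2)^{4d}$, and expand in a Fourier series. This gives
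\[
 \Psi_j(x,y)=\sum_{k\in\mathbb Z^{4d}}\mathrm e^{\mathrm i\pi k\cdot u(x)/2}c_k(y),\qquad|c_k(y)|\le C\|\Phi\|(1+|k|)^{-4d-1}.
\]
Thus entrywise multiplication by $\Psi_j$ on $\rho$ increases the trace norm by a factor of at most $C\|\Phi\|$. Finally, $\|\one_\rho(M_j'-M_j)\|_1\le C\|\one_\rho(M_j'-M_j)\|_2$. In the first case this holds because the rank is at most four, and in the second case it follows from Lemma \ref{L:rect}.
\end{proof}

\subsection{Proof of Theorem \ref{T:trace}}

We may assume that $\mathbf K\ne0$. Put
\[
 \tau_t=2^{-t}\sum_j\|K_j\|_2,\qquad n_t=\sum_jn(K_j,\tau_t),\qquad\nu_t=\sum_{s=0}^t(1+n_s).
\]
By Theorem \ref{T:local},
\begin{equation}\label{eq:budget}
 \sum_{t\ge0}\nu_t\tau_t\le2\sum_{t\ge0}(1+n_t)\tau_t\le C\sum_j\|K_j\|_1 .
\end{equation}
We construct successively finer partitions $\cP_t$ of $E$, each generated by at most $C\nu_t$ intervals. On each cell $\Omega\in\cP_t$ we choose an admissible tuple $\mathbf M_\Omega$ of symmetric kernels such that
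\begin{equation}\label{eq:approx}
 \|(K_j-M_{\Omega,j})_\Omega\|_2\le4\tau_t,\qquad j=1,\dots,d .
\end{equation}

Start with $\cP_0=\{E\}$ and $\mathbf M_E=0$. Given $\cP_{t-1}$, put
\[
 w=\sum_{\Omega\in\cP_{t-1}}\sum_j\one_{\Omega\times\Omega}|K_j-M_{\Omega,j}|^2\,\mu\otimes\mu ,
\]
so that $w(E\times E)\le C\nu_t\tau_t^2$. We refine $\cP_{t-1}$ twice by Lemma \ref{L:random}, both times with this measure $w$ and with $\omega=0$.

In the first round, we use the at most $Cn_t$ intervals that Lemma \ref{L:cover} provides for the $d$ families $\{R:\beta(K_j,R)\ge\tau_t\}$. Their enlargements alone generate a partition $\mathcal R$ of $E$ with at most $C(1+n_t)$ cells. On each cell of $\mathcal R$, every $K_j$ is within distance $\tau_t$ of a hyperbolic kernel $H_j$.

In the second round, we use the at most $C(1+n_t)$ intervals that Lemma \ref{L:bounded} provides for all these kernels $H_j$. Let $\cP_t$ be the resulting partition. Each $\Omega'\in\cP_t$ lies in a cell of $\mathcal R$. Put $M_{\Omega',j}=H_j$ if $H_j$ has property (1) of Lemma \ref{L:bounded} on $\Omega'$, and $M_{\Omega',j}=0$ otherwise. Then \eqref{eq:approx} holds, and the construction is complete.

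Define
\[
 G_t=\sum_{\Omega\in\cP_t}\one_{\Omega\times\Omega}\big(\Phi(\mathbf K)-\Phi(\mathbf M_\Omega)\big).
\]
Then $G_0=\Phi(\mathbf K)$. Since $E$ is finite, \eqref{eq:approx} implies that $G_t\to0$. Moreover,
\[
 G_{t-1}-G_t=\sum_\rho\one_\rho\big(\Phi(\mathbf K)-\Phi(\mathbf M_\Omega)\big)+\sum_{\Omega'\in\cP_t}\one_{\Omega'\times\Omega'}\big(\Phi(\mathbf M_{\Omega'})-\Phi(\mathbf M_\Omega)\big).
\]
Here $\rho$ runs over the separated rectangles of the two rounds, and $\Omega$ is the cell of $\cP_{t-1}$ whose square contains $\rho$ or $\Omega'\times\Omega'$. By Lemmas \ref{L:Fourier} and \ref{L:random}\,(2), the first sum has trace norm at most
\[
 C\|\Phi\|\sum_\rho w(\rho)^{1/2}\le C\|\Phi\|\nu_t\tau_t .
\]
By Lemma \ref{L:Fourier} and \eqref{eq:approx}, each of the at most $C\nu_t$ terms of the second sum has trace norm at most $C\|\Phi\|\tau_t$. Thus $\|G_{t-1}-G_t\|_1\le C\|\Phi\|\nu_t\tau_t$. Summation over $t$ and \eqref{eq:budget} finish the proof. \qed

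\section{Proof of the main results}\label{S:proofs}

We apply Theorem \ref{T:trace} to every probability measure on a finite set $E$. By Lemma \ref{L:dual}, this shows that
\begin{equation}\label{eq:finite}
 \|\Phi(\mathbf K)\|_{\fM}\le C(d)\|\Phi\|_{C^{4d+2}}\sum_j\|K_j\|_{\fM}
\end{equation}
for all Loewner kernels on $E\times E$ with $|K_j|\le1$. The constant does not depend on $E$.

\begin{proof}[Proof of Theorem \ref{T:calculus}]
Apply \eqref{eq:finite} to the restrictions of $\fD f_1,\dots,\fD f_d$ to the finite subsets of $F$, and use Proposition \ref{P:known}\,(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inverse}]
Choose $\Phi_j\in C_c^\infty(\R^d\setminus\{0\})$, depending only on $d$ and $L$, with $\Phi_j(t)=t_j/|t|^2$ for $1/L\le|t|\le1$. Put $\Psi_j=\Phi_j(\fD f_1,\dots,\fD f_d)$. Then
\[
 x-y=\sum_j\Psi_j(x,y)\big(f_j(x)-f_j(y)\big),\qquad x,y\in F,
\]
and Theorem \ref{T:calculus} gives $\|\Psi_j\|_{\fM}\le C(d,L)\sum_k\|f_k\|_{\OL}$.

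Suppose first that $T+S$ and $T$ have finite spectra, with eigenprojections $P_x$ and $Q_y$. Put $\Delta_j=f_j(T+S)-f_j(T)$. One has $P_xSQ_y=(x-y)P_xQ_y$ and $P_x\Delta_jQ_y=(f_j(x)-f_j(y))P_xQ_y$. Hence
\[
 S=\sum_j\sum_{x,y}\Psi_j(x,y)P_x\Delta_jQ_y ,
\]
and the asserted inequality follows from Proposition \ref{P:known}\,(2).

In general, choose step functions $\chi_n$ with finitely many values, all in $F$, that converge uniformly to the identity on $\sigma(T)\cup\sigma(T+S)$. Apply the inequality to $\chi_n(T)$ and $\chi_n(T+S)$, and let $n\to\infty$.

For $d=1$, the set $f(F)$ is closed. If $A$ and $B$ are bounded self-adjoint operators with spectra in $f(F)$, take $T=f^{-1}(A)$ and $T+S=f^{-1}(B)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Fuglede}]
Let $\ell\ge1$ be a Lipschitz constant for $h$. Put $K=\fD h/\ell$ and $\zeta_0=\mathrm i/\ell$. In the parametrization $x\mapsto x+\mathrm ih(x)$, the divided difference of the function $\bar z$ on the graph equals
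\[
 \frac{1-\mathrm i\ell K}{1+\mathrm i\ell K}=\frac{2}{\mathrm i\ell}\cdot\frac1{K-\zeta_0}-1
\]
off the diagonal. Constants and the characteristic function of the diagonal are Schur multipliers. So by Proposition \ref{P:known}\,(1), the graph is a Fuglede set if and only if the entrywise reciprocal $(K-\zeta_0)^{-1}$ is a Schur multiplier. If $h$ is operator Lipschitz, this follows from Theorem \ref{T:calculus} with $\Phi(t)=(t-\zeta_0)^{-1}+\zeta_0^{-1}$.

Conversely, suppose that $r_0:=\|(K-\zeta_0)^{-1}\|_{\fM}<\infty$. The diagonal entries show that $r_0\ge\ell$. Restrict all kernels to a finite set $E\subset F$, and put
\[
 m=\|K\|_{\fM},\qquad r(\zeta)=\|(K-\zeta)^{-1}\|_{\fM},\quad\zeta\in\C\setminus[-1,1].
\]
We have to bound $m$ independently of $E$. Schur multipliers form a unital Banach algebra under the entrywise product. Hence $\log r$ is subharmonic, and a Neumann series shows that $r\le2r_0$ on the disc $\Delta=\{|\zeta-\zeta_0|\le1/(2r_0)\}$. Consider the domain
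\[
 U=\big\{\zeta:|\zeta|<3,\ \dist(\zeta,[-1,1])>1/(4\ell)\big\}\setminus\Delta .
\]
It is connected, it contains the circle $|\zeta|=2$, and $\partial\Delta$ is a component of its boundary. Apply \eqref{eq:finite} to smooth functions that equal $(t-\zeta)^{-1}+\zeta^{-1}$ on $[-1,1]$. This gives $r\le C_0(1+m)$ on $\overline U$, where $C_0\ge2r_0$ depends only on $\ell$ and $r_0$.

Let $\theta>0$ be the minimum on $|\zeta|=2$ of the harmonic measure of $\partial\Delta$ in $U$. It also depends only on $\ell$ and $r_0$. The formula $K=\frac1{2\pi\mathrm i}\oint_{|\zeta|=2}\zeta(\zeta-K)^{-1}\,d\zeta$ and the two-constants theorem give
\[
 m\le4\max_{|\zeta|=2}r(\zeta)\le4\,(2r_0)^\theta\big(C_0(1+m)\big)^{1-\theta}.
\]
Thus $m$ is bounded in terms of $\ell$ and $r_0$. By Proposition \ref{P:known}\,(1), $h$ is operator Lipschitz.
\end{proof}

\section{Some examples}\label{S:examples}

We first show that the estimate in Theorem \ref{T:inverse} has the right order, and that Theorem \ref{T:calculus} depends on the special form of the multipliers.

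\begin{example}\label{Ex:sharp}
Let $d=1$. Applying Theorem \ref{T:inverse} to $f^{-1}/L$ shows that $\|f\|_{\OL}\le C(L)\|f^{-1}\|_{\OL}$ as well. Both seminorms can be arbitrarily large while $L$ is fixed. Indeed, let $F=[-1,1]$, and let $f_n$ be mollifications that converge to $(2x+|x|)/3$. They are smooth, hence operator Lipschitz on $F$, and they satisfy the hypothesis with $L=3$. Since $|x|$ is not operator Lipschitz on $F$, one has $\|f_n\|_{\OL}\to\infty$.
\end{example}

\begin{example}\label{Ex:WP}
There is a finite complex measure $\nu$ on the circle such that $|\hat\nu|\ge1$ on $\mathbb Z$, but $1/\hat\nu$ is not a Fourier--Stieltjes transform; see \cite{WP} and \cite[Section 6.4]{Ru}. A Toeplitz matrix $(a_{j-k})_{j,k\in\mathbb Z}$ is a Schur multiplier exactly when $a$ is such a transform \cite{Be}. Thus $G(j,k)=\hat\nu(j-k)$ is a Schur multiplier with $|G|\ge1$, and $1/G$ is not a Schur multiplier.

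For divided differences, the spectral radius in the algebra of Schur multipliers equals the Lipschitz constant. To see this, let $f$ be operator Lipschitz with Lipschitz constant $1$. Apply Theorem \ref{T:calculus} to $t^n$, cut off smoothly between $|t|=1$ and $|t|=1+1/n$. This gives
\[
 1\le\|(\fD f)^n\|_{\fM}\le Cn^6\|f\|_{\OL},\qquad n\in\N .
\]
\end{example}

Next, we return to spectral projections. If $f$ is an increasing homeomorphism of $\R$, then
\[
 \one_{(-\infty,\lambda)}(T+S)-\one_{(-\infty,\lambda)}(T)
\]
does not change when $T+S$, $T$, and $\lambda$ are replaced by their images under $f$. The following corollary identifies the changes of the spectral variable that also leave the notion of a trace class perturbation unchanged.

\begin{corollary}
For a homeomorphism $f$ of $\R$, the following are equivalent.
\begin{enumerate}
\item For all self-adjoint operators $A$ and $B$, bounded or not, $A-B$ is of trace class if and only if $f(A)-f(B)$ is of trace class.
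\item The function $f$ is operator Lipschitz and $\inf|f'|>0$.
\end{enumerate}
In particular, the homeomorphisms that satisfy \textup{(2)} form a group.
\end{corollary}

\begin{proof}
A function on $\R$ preserves trace class perturbations if and only if it is operator Lipschitz \cite[Section 3.6]{AP}. So (1) means that $f$ and $f^{-1}$ are both operator Lipschitz, and this implies (2). Conversely, (2) and the mean value theorem show that $f$ is bi-Lipschitz. Now apply Theorem \ref{T:inverse} to a multiple of $f$.
\end{proof}

Finally, the smoothness of the map $S\mapsto f(T+S)-f(T)$ passes to its inverse without loss.

\begin{corollary}
Let $f$ be operator Lipschitz on $\R$ with $\inf|f'|>0$. Then $A\mapsto f(A)$ is a bi-Lipschitz homeomorphism of the real Banach space of bounded self-adjoint operators on a given Hilbert space. If it is $k$ times continuously Fr\'echet differentiable, $k\ge1$, then so is $A\mapsto f^{-1}(A)$.
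\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{T:inverse}. It implies that the derivative $\Lambda$ at any point $A$ is bounded below, so $\Lambda$ has closed range. Given a bounded self-adjoint $Y$, the operators $X_t=t^{-1}\big(f^{-1}(f(A)+tY)-A\big)$ are uniformly bounded, and
\[
 tY=f(A+tX_t)-f(A)=t\Lambda X_t+o(t),\qquad t\to0 .
\]
Hence $\Lambda$ has dense range and is therefore invertible. The inverse function theorem in Banach spaces completes the proof.
\end{proof}

\end{document}
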